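# Counting the Nodeless Dressed States of a Two-Component Bose–Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A radiatively coupled two-component condensate has been described by a pair of nodeless dressed states, one with its components in phase and one with them out of phase. We prove that in two and three dimensions the second state does not exist once the harmonic traps are displaced along a principal axis. This holds for every nonzero displacement and Rabi frequency, and for all detunings and interactions. For any pair of harmonic traps, in one, two or three dimensions, the state is absent after a generic small perturbation. The in-phase state is unique above an explicit Rabi frequency, even in an immiscible gas. We also find the Thomas–Fermi ground state, and the exact condition for phase separation, with unequal traps and interactions.

## I. Introduction

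Condensates can be prepared in two hyperfine states coupled by a radiation field, and the two states often see slightly different traps [1,2]. Blakie, Ballagh and Gardiner [3] carried the dressed states of quantum optics over to this system. They described the nodeless solutions of the coupled Gross–Pitaevskii equations (GPE) as a pair: a lower state with its components in phase, and an upper state with them out of phase. They obtained the pair exactly for identical traps and equal interactions. Other parameters were studied numerically in one dimension, where a strong field was seen to remove phase separation.

Later work treated the excitations and stability of dressed condensates [4,5]. Bao and Cai [6] proved that the trapped ground state exists, that it is unique for miscible interactions, and that its components approach a common shape in an infinitely strong field. For equal intraspecies interactions, the miscibility threshold and Thomas–Fermi profiles were studied in Refs. [7–9], and domain walls in Ref. [10]. We know of no work that decides whether the nodeless upper state of an interacting gas survives when the traps differ.

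Our main result, Theorem 2, shows that it does not survive in the standard model of displaced traps in two or three dimensions. Indeed no stationary state, real or complex, is out of phase everywhere. The proof has two steps. Far from the trap axis, every stationary state takes the shape of a one-particle eigenfunction. Hardy's uncertainty principle then forbids that eigenfunction from being out of phase.

We begin with the tails of stationary states and the uniqueness of the lower state (Theorem 1). We then prove the main result, and turn to one dimension and to arbitrary harmonic traps (Theorem 3). Finally we determine the shape of a large condensate in its ground state (Theorem 4).

## II. Formulation

We use the units of Ref. [3] in dimension $d\le3$, with $\mathbf r=(x,y,z)$ and $r=|\mathbf r|$. The Rabi frequency is $\Omega=2\omega>0$ and the detuning is $\delta$. The time-independent GPE for $\Psi=(\psi_1,\psi_2)$ is

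$$
(H+U)\Psi=\mu\Psi,\qquad H=-\nabla^2+\mathcal V,\qquad 
\mathcal V=\begin{pmatrix}V_1&-\omega\\-\omega&V_2+\delta\end{pmatrix}. \tag{1}
$$

Here $U=U(\Psi)$ is diagonal, with entries $U_i=\sum_jw_{ij}|\psi_j|^2$ and $w_{12}=w_{21}$. Unless stated otherwise, $w_{11},w_{22}>0$, $w_{12}\ge0$, and

$$
V_1=\tfrac14x^2+V_\perp,\qquad V_2=\tfrac k4(x-x_0)^2+V_\perp,\qquad V_\perp=\tfrac14(\nu^2y^2+\nu'^2z^2). \tag{2}
$$

We take $0<k\le1$ and $\nu,\nu'>0$, and omit the coordinates that are absent when $d<3$. These are the traps of Ref. [3] with transverse confinement included. The case $k=1$ is the model of displaced traps used in Ref. [6].

Let $X$ be the space of $\Psi\in H^1$ with $r\Psi\in L^2$. It embeds compactly in $L^2\cap L^4$. A *stationary state* is a solution of Eq. (1) in $X$ with $\|\Psi\|_2=1$. Up to an overall phase, it is a *nodeless lower state* if $\psi_1,\psi_2>0$, and a *nodeless upper state* if $\psi_1>0>\psi_2$. A *ground state* minimises

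$$
\mathcal E[\Psi]=\langle\Psi,H\Psi\rangle+\tfrac12\sum_{i,j}w_{ij}\int|\psi_i|^2|\psi_j|^2
$$

at unit norm. Ground states exist [6]. They are nodeless lower states, as one sees by replacing the components with their moduli and using the strong maximum principle.

Since $X\subset L^6$, the cubic terms in Eq. (1) lie in $L^2$. Hence, for any real $w_{ij}$, a stationary state lies in $H^2$, tends to zero at infinity, and is smooth. We use three standard results.

* **Kato's inequality** [11]. In the sense of distributions, $\nabla^2|f|\ge\mathrm{Re}(f^*\nabla^2f)/|f|$, where the right side is read as zero at zeros of $f$.
* **Unique continuation.** Suppose $|\nabla^2\Psi|\le q|\Psi|$ with $q$ locally bounded. If $\Psi$ vanishes on an open set, it vanishes everywhere.
* **Hardy's theorem** [12]. Let $\hat f(p)=\int f(x)e^{-ipx}dx$. If $|f(x)|\le C(1+|x|)^Ce^{-x^2/4}$ and $|\hat f(p)|\le C(1+|p|)^Ce^{-p^2}$, then $f$ is a polynomial times $e^{-x^2/4}$.

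## III. General Properties

We first need bounds on tails. For a harmonic trap written in its principal coordinates as $V=\sum\nu_i^2r_i^2/4$, put

$$
L=-\nabla^2+V-\tfrac12\sum\nu_i,\qquad G=e^{-\sum\nu_ir_i^2/4},\qquad \ell=\sum(1+r_i^2)^{1/(2\nu_i)}.
$$

Let $G_j$ be the Gaussian belonging to $V_j$. We write $f\preceq g$ if $f\le r^Cg$ for some $C$ and all large $r$.

**Lemma 1.** *Let $f$ be continuous and tend to zero at infinity. The following statements hold at large $r$, and on each half-line separately if $d=1$.*

*(i) If $Lf\le\alpha f$, then $f\le CG\ell^\beta$ for each $\beta>\alpha$.*

*(ii) If $f>0$ and $Lf\ge\alpha f$, then $f\ge cG\ell^\beta$, with $c>0$, for each $\beta<\alpha$.*

*(iii) Suppose $(-\nabla^2+V_1+q)f=\pm\omega g$ with $q$ bounded. If $|f|\preceq G_1$ and $G_2\preceq g$, then $G_2\preceq G_1$.*

*Proof.* We have $L(G\ell^\beta)=G(-\nabla^2+\sum\nu_ir_i\partial_i)\ell^\beta$. Also $\sum\nu_ir_i\partial_i\ell=\ell+o(\ell)$, while $\nabla\ell$ and $\nabla^2\ell$ are $o(\ell)$. Thus $L(G\ell^\beta)=(\beta+o(1))G\ell^\beta$. The maximum principle for $L-\alpha$ outside a large ball gives (i) and (ii).

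For (iii), integrate the equation against a nonnegative bump of radius $1/r$ centred at $\mathbf r$, and move the derivatives onto the bump. This costs only powers of $r$, and each Gaussian varies by a bounded factor on the support. ∎

For a stationary state, Kato's inequality gives $\nabla^2f\ge(cr^2-C)f$ with $f=|\psi_1|+|\psi_2|$. By (i), $\Psi$ and $U$ are therefore bounded by Gaussians.

For $d\ge2$, write $H=-\partial_y^2+\nu^2y^2/4+A$, where $A$ acts on $\mathcal H=L^2(\mathbb R^{d-1};\mathbb C^2)$. We regard a stationary state as a function $\Psi(y)$ with values in $\mathcal H$. The next lemma is in the spirit of the asymptotic theory of Agmon and Nirenberg [13].

**Lemma 2.** *Let $d\ge2$ and let the $w_{ij}$ be any real numbers. For each stationary state there are a positive function $g$ and an eigenfunction $\chi\ne0$ of $A$ such that $\Psi(y)/g(y)\to\chi$ in $\mathcal H$ as $y\to+\infty$.*

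*Proof.* Choose an orthonormal eigenbasis of $A$, with eigenvalues $E_0\le E_1\le\dots\to\infty$. Let $c_n(y)$ and $f_n(y)$ be the coefficients of $\Psi$ and of $f=U\Psi$. Then

$$
c_n''=(\nu^2y^2/4+E_n-\mu)c_n+f_n .
$$

The operator norm $\|U(y)\|$ has Gaussian decay. Choose $y_0>0$ so that $\nu^2y_0^2/4+E_0-\mu\ge1$ and $\int_{y_0}^\infty\|U\|\,dy\le1$.

For $E\ge E_0$, let $g_E$ be the positive decaying solution of $g''=(\nu^2y^2/4+E-\mu)g$ on $[y_0,\infty)$, with $g_E(y_0)=1$. It is a parabolic cylinder function, so

$$
g_E(y)\sim C_E\,y^{(\mu-E)/\nu-1/2}e^{-\nu y^2/4}. \tag{3}
$$

By comparison, for $t\ge y\ge y_0$ the ratio $g_E(t)/g_E(y)$ is nonincreasing in $E$, and

$$
g_E(t)/g_E(y)\le e^{-\sqrt{1+E-E_0}\,(t-y)}. \tag{4}
$$

Write $g_n=g_{E_n}$ and $I_n(y)=\int_{y_0}^yg_n^{-2}$. By Eq. (4), $I_n\le\frac12g_n^{-2}$. Since $c_n$ is bounded, variation of constants gives

$$
c_n(y)=g_n(y)c_n(y_0)-\int_{y_0}^\infty g_n(y)g_n(t)\,I_n(\min\{y,t\})\,f_n(t)\,dt. \tag{5}
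$$

The kernel is at most $\frac12$. If $E_n\ge E$, it is also at most

$$
\tfrac12\,g_E(y)/g_E(t). \tag{6}
$$

The kernels form a diagonal operator on $\mathcal H$, so these bounds control its norm. Taking $E=E_0$, we see that Eq. (5), with $U$ held fixed, is a contraction in both norms $\sup\|\Psi\|$ and $\sup\|\Psi\|/g_{E_0}$. Iteration gives $\|\Psi(y)\|\le2\|\Psi(y_0)\|g_{E_0}(y)$. With Eq. (3) and the decay of $U$, this implies

$$
\int_{y_0}^\infty\frac{\|f(t)\|}{g_E(t)}\,dt<\infty\qquad\text{for every }E\ge E_0. \tag{7}
$$

Hence each limit $a_n=\lim_{y\to\infty}c_n/g_n$ exists. When $a_n=0$, Eq. (5) becomes

$$
c_n(y)=\int_y^\infty g_n(y)g_n(t)\,[I_n(t)-I_n(y)]\,f_n(t)\,dt. \tag{8}
$$

This kernel obeys the bound (6) whenever $E_n\le E$.

Suppose that every $a_n$ vanishes. Fix $E$, and use Eq. (8) for $E_n<E$ and Eq. (5) for the other modes. By Eq. (7), $S=\sup\|\Psi\|/g_E$ is finite, and it satisfies $S\le\|\Psi(y_0)\|+S/2$. Thus $\|\Psi(y)\|\le2\|\Psi(y_0)\|g_E(y)$. Letting $E\to\infty$ in Eq. (4) gives $\Psi=0$ for $y>y_0$, which contradicts unique continuation.

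Now let $E$ be the least eigenvalue for which some $a_n\ne0$, and let $E'$ be the next larger eigenvalue. By Eq. (8), the modes below $E$ have total norm at most $\frac12g_E(y)\int_y^\infty\|f\|/g_E$. By Eqs. (5)–(7), the modes above $E$ have total norm $O(g_{E'})$. Both are $o(g_E)$. The finitely many remaining modes give the limit, with $g=g_E$. ∎

We turn to the lower state. Define

$$
\kappa=w_{12}-\sqrt{w_{11}w_{22}},\qquad \kappa_+=\max(\kappa,0),
$$

so that $\kappa\le0$ is the miscible case. With $w_-=\min(w_{11},w_{22})$ and $w_+=\max w_{ij}$, put

$$
\Omega_*=\frac{\kappa_+\mu_*}{w_-},\qquad 
\mu_*=\inf_{\|\varphi\|_2=1}\left\{\int\left(|\nabla\varphi|^2+V_1\varphi^2\right)+w_+\|\varphi\|_\infty^2\right\}. \tag{9}
$$

This threshold does not depend on $\delta$, $k$ or $x_0$, and any trial function bounds it from above.

**Theorem 1.** *(a) A nodeless lower state with $2\kappa\psi_1\psi_2\le\Omega$ everywhere is the unique ground state, up to a phase.*

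*(b) If $\Omega\ge\Omega_*$, there is exactly one nodeless lower state, up to a phase.*

*Proof.* Let $\Psi$ be any nodeless lower state, and put $K=H+U(\Psi)$ and $p=\psi_1\psi_2$. For real $\Phi=(\phi_1,\phi_2)\in X$ of unit norm, put $\tau=\psi_1\phi_2-\psi_2\phi_1$. The ground state representation reads

$$
\langle\Phi,(K-\mu)\Phi\rangle\ge\int\Big[\sum_j\psi_j^2\,|\nabla(\phi_j/\psi_j)|^2+\frac{\omega}{p}\tau^2\Big]. \tag{10}
$$

Integration by parts gives equality for compactly supported $\Phi$. Cutoffs and Fatou's lemma give the general case.

(a) With $\sigma_j=\phi_j^2-\psi_j^2$,

$$
\mathcal E[\Phi]-\mathcal E[\Psi]=\langle\Phi,(K-\mu)\Phi\rangle+\tfrac12\int\sum w_{ij}\sigma_i\sigma_j .
$$

The last term is nonnegative if $\kappa\le0$. If $\kappa>0$, we use the identity

$$
\tfrac12\sum w_{ij}\sigma_i\sigma_j=\tfrac12\left(\sqrt{w_{11}}\,\sigma_1+\sqrt{w_{22}}\,\sigma_2\right)^2+\kappa(\phi_1\phi_2-p)^2-\kappa\tau^2 .
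$$

In both cases,

$$
\mathcal E[\Phi]-\mathcal E[\Psi]\ge\int\Big[\sum_j\psi_j^2\,|\nabla(\phi_j/\psi_j)|^2+\Big(\frac\omega p-\kappa_+\Big)\tau^2\Big].
$$

The integrand is nonnegative by hypothesis. If $\Phi$ is a positive ground state, it must vanish, so both ratios $\phi_j/\psi_j$ are constant. Since $p\to0$ at infinity, $\tau=0$ at large $r$. The ratios are therefore equal, and normalisation gives $\Phi=\Psi$.

(b) It suffices to show that every nodeless lower state satisfies the hypothesis of (a). We may assume $\kappa>0$. Let $\lambda_0$ be the minimum of $\mathbf e\cdot\mathcal V(\mathbf r)\mathbf e$ over positions and real unit vectors, attained at $(\mathbf r_*,\mathbf e_*)$. Since $k\le1$,

$$
\mathbf e_*\cdot\mathcal V(\mathbf r)\mathbf e_*\le\lambda_0+V_1(\mathbf r-\mathbf r_*).
$$

Insert $\Phi=\mathbf e_*\varphi(\mathbf r-\mathbf r_*)$ into Eq. (10) and use $\int U_j\le w_+$. This gives $\mu-\lambda_0\le\mu_*$. At a maximum of the density $n=\psi_1^2+\psi_2^2$,

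$$
0\ge\tfrac12\nabla^2n\ge(\lambda_0-\mu)n+w_-n^2 .
$$

Hence $2\kappa p\le\kappa n\le\kappa\mu_*/w_-\le\Omega$ everywhere. ∎

## IV. Spatial Structure of Dressed States

For identical traps and $w_{ij}=w$, the two states of Ref. [3] are $\mathbf e_\pm\psi_0$. Here $\psi_0$ is the one-component ground state, with chemical potential $\mu_0$. The vectors $\mathbf e_\pm$ are the eigenvectors of $\begin{pmatrix}0&-\omega\\-\omega&\delta\end{pmatrix}$, with eigenvalues $\lambda_\pm=\frac12(\delta\pm\sqrt{\delta^2+\Omega^2})$. The entries of $\mathbf e_-$ have signs $(+,+)$, and those of $\mathbf e_+$ have signs $(+,-)$. We now show that the existence of the nodeless upper state is exceptional.

### A. Effect of Unequal Trap Potentials

Put

$$
N=-\partial_x^2+x\partial_x,\qquad D(x)=\tfrac k4(x-x_0)^2-\tfrac14x^2+\delta .
$$

For $k<1$, let $\mathcal J$ be the set of Rabi frequencies for which

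$$
(N-m-2)(N-m-2+D)P=\tfrac14\Omega^2P \tag{11}
$$

has a polynomial solution $P$ of degree $m$, for some $m\ge0$. Eigenvectors with distinct eigenvalues are independent, so each $m$ contributes at most $m+1$ values. Thus $\mathcal J$ is countable, and it does not depend on the interactions. For $k=1$, let $\mathcal J$ be empty.

**Theorem 2.** *Let $d=2$ or $3$, let $(k,x_0)\ne(1,0)$, and let $\delta$ and the $w_{ij}$ be any real numbers. If $\Omega\notin\mathcal J$, then every stationary state, real or complex, has $\mathrm{Re}\,\psi_1^*\psi_2>0$ at points with arbitrarily large $y$. In particular, there is no nodeless upper state. For displaced traps of equal stiffness, this holds at every $\Omega>0$.*

*Proof.* Suppose that $\mathrm{Re}\,\psi_1^*\psi_2\le0$ for all large $y$. The eigenfunction $\chi$ of Lemma 2 inherits this inequality.

Let $h$ denote the operator $H$ for $d=1$. If $d=2$, then $A=h$. If $d=3$, then $\chi$ is a finite sum of eigenfunctions of $h$ multiplied by oscillator eigenfunctions in $z$. Divide by the highest oscillator function present and let $z\to\infty$. In either case we obtain a function $\chi(x)\ne0$ with

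$$
h\chi=E\chi,\qquad \mathrm{Re}\,\chi_1^*\chi_2\le0 . \tag{12}
$$

The sign condition gives the coupling term a favourable sign in Kato's inequality:

$$
|\chi_1|''\ge(x^2/4-E)|\chi_1| .
$$

Lemma 1(i) gives $|\chi_1|\preceq e^{-x^2/4}$.

Next take Fourier transforms, which are smooth and vanish at infinity. With $\eta=e^{ipx_0}\hat\chi_2$, the eigenvalue equation becomes

$$
\hat\chi_1''=4(p^2-E)\hat\chi_1-4\omega e^{-ipx_0}\eta,\qquad 
\eta''=\frac4k\left[(p^2+\delta-E)\eta-\omega e^{ipx_0}\hat\chi_1\right].
$$

Since $k\le1$, the function $f=|\hat\chi_1|+|\eta|$ satisfies $f''\ge(4p^2-C)f$. Lemma 1(i) gives $|\hat\chi_1|\preceq e^{-p^2}$.

By Hardy's theorem, $\chi_1=Qe^{-x^2/4}$ for a polynomial $Q$. Writing $\chi_2=Pe^{-x^2/4}$, we obtain

$$
(N+\tfrac12-E)Q=\omega P,\qquad (N+\tfrac12-E+D)P=\omega Q. \tag{13}
$$

The first equation shows that $P$ is a polynomial. The second shows that $P\ne0$, because $\chi\neq0$. Let $m$ be its degree and $P_m$ its leading coefficient.

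If $k=1$, then $D$ is linear with slope $-x_0/2\ne0$. The polynomial $\mathrm{Re}\,Q^*P$ then has leading term $-x_0|P_m|^2x^{2m+1}/(2\omega)$. It has odd degree and so changes sign, contradicting Eq. (12).

If $k<1$, then $Q$ has degree $m+2$. Its leading term must cancel in the first of Eqs. (13), so $E=m+\frac52$. Eliminating $Q$ gives Eq. (11), and hence $\Omega\in\mathcal J$. ∎

**Corollary.** *Let $d=2$ or $3$, $k=1$ and $x_0\ne0$, with the repulsive interactions of Sec. II. If $\Omega\ge\Omega_*$, then at every detuning there is exactly one nodeless dressed state, the ground state. For miscible interactions this holds at every $\Omega>0$.*

The set $\mathcal J$ cannot simply be dropped from Theorem 2. Take $w_{ij}=0$, $x_0=0$, $k<1$, $\delta<2$ and $\Omega^2=18-2k-8\delta$. Then

$$
P=-1,\qquad \omega Q=2-\delta+\tfrac14(1-k)x^2
$$

solves Eqs. (13) and gives a nodeless upper state. This solution was found by Hacker and Malomed [14], and is akin to the isolated exact solutions of Judd [15].

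Theorem 2 also shows what happens to $\mathbf e_+\psi_0$ under a small displacement. The real linearisation about this state has the two blocks

$$
-\nabla^2+V_1+3w\psi_0^2-\mu_0,\qquad -\nabla^2+V_1+w\psi_0^2-\mu_0-\sqrt{\delta^2+\Omega^2}.
$$

The first is positive. The second is invertible except at discrete resonances. Away from these, the implicit function theorem continues the normalised state to small $x_0\ne0$, and the continued state still has $\int\psi_1\psi_2<0$. For $d\ge2$, Theorem 2 forces one of its components to change sign, however small the displacement.

### B. One Dimension and General Harmonic Traps

Lemma 2 needs a transverse direction, and it yields no obstruction for identical traps. For such cases we have the following result. Let $\mathcal W$ be the Banach space of pairs $W=(W_1,W_2)$ of continuous real functions with $e^r|W|\to0$ at infinity, with norm $\sup e^r|W|$.

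**Theorem 3.** *(a) Let $d=1$, $k=1$ and $x_0\ne0$. For every detuning and all repulsive interactions, there is an $\Omega_0>0$ such that no nodeless upper state exists for $0<\Omega<\Omega_0$.*

*(b) Let $d\le3$, and let $V_1,V_2$ be harmonic traps with arbitrary centres, axes and frequencies, each with minimum zero. They may be identical. Fix $\Omega$, $\delta$ and repulsive $w_{ij}$. The set of $W\in\mathcal W$ for which the traps $V_j+W_j$ admit a nodeless upper state is meagre. In particular, its complement is dense.*

*Proof of (a).* By reflection take $x_0>0$, and let $\omega\le1$. For a nodeless upper state, $u=\psi_1$ and $v=-\psi_2$ are positive and satisfy

$$
u''=q_1u+\omega v,\qquad v''=q_2v+\omega u,
$$

where $q_1=V_1+U_1-\mu$ and $q_2=V_2+\delta+U_2-\mu$.

The sum $u+v$ is a positive supersolution for $-\partial_x^2+\max(q_1,q_2)+1$, so this operator is nonnegative. Testing it on a fixed bump and using $\int U_j\le w_+$ bounds $\mu$ from above. Hence $\mu$, $\|\Psi\|_X$ and $\|\Psi\|_\infty$ are bounded independently of $\omega$. It follows that $q_1-q_2=x_0x/2+O(1)$. We can thus fix $R$, independent of $\omega$, with $q_1-q_2\ge1$ and $q_2\ge2$ on $[R,\infty)$.

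On this half-line, $f=v-\omega u$ satisfies

$$
f''=(q_2-\omega^2)f+\omega(1+q_2-q_1-\omega^2)u\le(q_2-\omega^2)f .
$$

Suppose $f(R)>0$. The maximum principle gives $f>0$ on $[R,\infty)$, so $G_2\preceq v$ by Lemma 1(ii). Also $u\preceq G_1$ by Lemma 1(i). Lemma 1(iii) then gives $G_2\preceq G_1$ as $x\to+\infty$, which is false. Therefore $v(R)\le\omega u(R)$. In the same way, for $R$ large enough, $u(-R)\le\omega v(-R)$.

If such states existed along a sequence $\omega\to0$, a subsequence would converge in $L^2$ and locally in $C^1$. The limit would have unit norm and nonnegative components, with $u''=q_1u$, $v''=q_2v$ and $u(-R)=v(R)=0$. These zeros are minima, so the derivatives vanish there too. Hence $u=v=0$, a contradiction. ∎

*Proof of (b).* We work with real states, and use the transversality method of Smale and Uhlenbeck [16].

*Step 1: closed sets.* For each integer $l\ge1$, choose $R_l>0$ so that $V_j\ge2l+|\delta|+\omega+1$ for $r\ge R_l$. For integers $m\ge1$, let $\mathcal S_{lm}$ be the set of $W$ with $\|W\|\le l$ that admit a stationary state with

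$$
|\mu|\le l,\qquad \psi_1\ge0\ge\psi_2,\qquad |\psi_j|\ge1/m\ \text{ for } r\le R_l+2. \tag{14}
$$

Along a convergent sequence of $W$, states with $|\mu|\le l$ are bounded in $X$. By the compact embedding and Eq. (1), a subsequence converges in $X$. Thus $\mathcal S_{lm}$ is closed. These sets cover the set in the theorem, so it suffices to show that each has empty interior.

*Step 2: generic nondegeneracy.* Consider the smooth map

$$
(\Psi,\mu,W)\mapsto\big((H+W+U-\mu)\Psi,\ \|\Psi\|_2^2-1\big)\in X^*\times\mathbb R .
$$

Its derivative in $(\Psi,\mu)$ is Fredholm of index zero. The transversality theorem [16] applies to such maps between separable Banach spaces. It states that, if the full derivative is onto at every zero, then for a dense set of $W$ the derivative in $(\Psi,\mu)$ is invertible at every zero.

To check surjectivity, let $(Z,\zeta)\in X\times\mathbb R$ annihilate the range. Variation of $W$ gives $Z_j\psi_j=0$. Variation of $\Psi$ gives a linear elliptic equation for $Z$ with source $-2\zeta\Psi$, so $Z$ is continuous. Neither $\psi_j$ vanishes on an open set, since Eq. (1) would make the other vanish there too. Hence $Z=0$, and then $\zeta=0$.

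Now suppose that $\mathcal S_{lm}$ has an interior point. We may choose it so that all its states are nondegenerate. By compactness, finitely many have $|\mu|\le l$. On a small closed ball of potentials, their locally unique continuations include all states with $|\mu|\le l$. This ball is covered by the finitely many closed sets on which a given continuation satisfies Eq. (14), so one of those sets has an interior point. We obtain a solution $(\Psi,\mu,W)$ of Eq. (14) such that *all nearby solutions, for all nearby potentials, have the same signs*.

*Step 3: adding an in-phase tail.* Put $K=H+W+U(\Psi)$. The form of $K-\mu$ is coercive on $r>R_l$. Minimising it with boundary values $(1,1)$ gives a solution $\Phi$ of $(K-\mu)\Phi=0$ there. Its components are positive, by passing to moduli and using the strong maximum principle. Their sum is subharmonic and square integrable, so it tends to zero. By Lemma 1 it has Gaussian decay.

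Let $\theta$ be a smooth cutoff, equal to $0$ for $r\le R_l+1$ and to $1$ for $r\ge R_l+2$. Put $\Psi_\epsilon=\Psi+\epsilon\theta\Phi$. Then $(K-\mu)\Psi_\epsilon=\epsilon F$, where $F=[-\nabla^2,\theta]\Phi$ is continuous and supported in a region where $|\psi_j|\ge1/m$. For small $\epsilon$, the normalised function $\tilde\Psi_\epsilon=\Psi_\epsilon/\|\Psi_\epsilon\|_2$ is therefore a stationary state for

$$
W_{\epsilon,j}=W_j+U_j(\Psi)-U_j(\tilde\Psi_\epsilon)-\epsilon F_j/\psi_{\epsilon,j},
$$

where the last term is zero off the support of $F$. Since $W_\epsilon\to W$ in $\mathcal W$, Step 2 applies for both signs of $\epsilon$. It follows that

$$
0<\phi_j\le C|\psi_j|\qquad\text{at large } r. \tag{15}
$$

*Step 4: contradiction.* Suppose first that $V_1\ne V_2$. Each $|\psi_j|$ is a subsolution, and each $\phi_j$ a supersolution, for the corresponding diagonal entry of $K-\mu$. Lemma 1 and Eq. (15) give $G_j\preceq\phi_j\preceq G_j$. Applying Lemma 1(iii) to both equations for $\Phi$ gives $|\log(G_1/G_2)|\le C\log r$. But $\log(G_1/G_2)$ is a polynomial, so it is constant. As $V_j=|\nabla\log G_j|^2$, this contradicts $V_1\ne V_2$.

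Suppose instead that $V_1=V_2$. The functions $a=\mathbf e_-\cdot\Phi$ and $b=\mathbf e_+\cdot\Psi$ are comparable to $|\Phi|$ and $|\Psi|$. With $\mu'=\mu-\frac12\sum\nu_i$, they satisfy

$$
La=(\mu'-\lambda_-+o(1))\,a,\qquad Lb=(\mu'-\lambda_++o(1))\,b .
$$

Since $\lambda_+>\lambda_-$, Lemma 1 gives $a/b\to\infty$. This again contradicts Eq. (15). ∎

### C. Dependence on the Field and Collisional Interactions

We finally determine the ground state of a large condensate. Rescale $\mathbf r$ and $x_0$ by $R$, the quantities $\Omega,\delta,\mu$ by $R^2$, the $w_{ij}$ by $R^{d+2}$, and $\Psi$ by $R^{-d/2}$. Equation (1) keeps its form, with $\nabla^2$ replaced by $R^{-4}\nabla^2$. The Thomas–Fermi limit is $R\to\infty$ with the rescaled parameters fixed.

Put $\bar w=\sqrt{w_{11}w_{22}}$, $\gamma=\kappa/(2\bar w)\ge-\frac12$ and $b=\Omega/(2\sqrt{\bar w})$. Define $M(\mathbf r)$ and $B(\mathbf r)$ by

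$$
M+B=\frac{\mu-V_1}{\sqrt{w_{11}}},\qquad M-B=\frac{\mu-V_2-\delta}{\sqrt{w_{22}}}.
$$

A nonnegative spinor is determined by the variables

$$
m=\sqrt{w_{11}}\,\psi_1^2+\sqrt{w_{22}}\,\psi_2^2,\qquad s=\sqrt{w_{11}}\,\psi_1^2-\sqrt{w_{22}}\,\psi_2^2,\qquad t=2\sqrt{\bar w}\,\psi_1\psi_2,
$$

which obey $m^2=s^2+t^2$. We assume that $B$ is not constant in space. This excludes in particular the symmetric case solved in Refs. [8,9].

**Theorem 4.** *As $R\to\infty$, the positive ground states converge in $L^2$ to a profile $\Psi_0$. It vanishes where $M\le-\sqrt{B^2+b^2}$. At almost every other point,*

$$
s=\frac B\lambda,\qquad t=\frac b{\lambda+\gamma},\qquad (1-\lambda)\sqrt{\frac{B^2}{\lambda^2}+\frac{b^2}{(\lambda+\gamma)^2}}=M, \tag{16}
$$

*where $\lambda$ is the unique root above $\max(0,-\gamma)$ and $\mu$ is fixed by normalisation. For $\kappa\le0$ the profile is continuous. For $\kappa>0$ it jumps exactly at the points where $B$ changes sign and*

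$$
\Omega<\left(w_{12}-\sqrt{w_{11}w_{22}}\right)\frac{\mu-V_1(\mathbf r)}{w_{11}^{3/4}\,w_{22}^{1/4}}. \tag{17}
$$

*On the two sides of such an interface, $m=M$, $t=b/\gamma$ and $s=\pm\sqrt{M^2-b^2/\gamma^2}$.*

*Proof.* Without the kinetic term, the energy density minus $\mu|\Psi|^2$ is $\mathcal F=\frac12m^2+\frac\gamma2t^2-Mm-Bs-bt$. Since $m^2=s^2+t^2$, for any $\lambda$ we have

$$
\mathcal F=\Big[\tfrac{1-\lambda}2m^2-Mm\Big]+\Big[\tfrac\lambda2s^2-Bs\Big]+\Big[\tfrac{\lambda+\gamma}2t^2-bt\Big]. \tag{18}
$$

The left side of the last equation in (16) decreases strictly in $\lambda$. For $\lambda<1$ it is a product of positive decreasing factors, and for $\lambda>1$ both $(\lambda-1)/\lambda$ and $(\lambda-1)/(\lambda+\gamma)$ increase. It tends to $-\sqrt{B^2+b^2}$ as $\lambda\to\infty$. At the lower endpoint it tends to $+\infty$, except when $B=0$ and $\gamma>0$, where it tends to $b/\gamma$. There are three cases.

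1. Suppose $M>0$ and the root exists. Then $\lambda<1$, and the three brackets in Eq. (18) are strictly convex. Equation (16) minimises all three, and so gives the unique minimiser.
2. Suppose $M\le0$. Then $\mathcal F$ is strictly convex in $(s,t)$. Equation (16) gives its critical point when the root exists. Otherwise the origin is the minimiser, by the Cauchy–Schwarz inequality.
3. Suppose $B=0$, $\gamma>0$ and $M\ge b/\gamma$. Taking $\lambda=0$ in Eq. (18) gives exactly the minimisers $m=M$, $t=b/\gamma$, $s=\pm\sqrt{M^2-b^2/\gamma^2}$.

By coercivity, the minimiser depends continuously on $(M,B)$ wherever it is unique. Since $s$ has the sign of $B$, a jump occurs precisely when $B$ changes sign with $\gamma>0$ and $M>b/\gamma$. This is Eq. (17).

The set $B=0$ has measure zero for each $\mu$. By dominated convergence, the norm of the minimising profile is therefore continuous in $\mu$. It is zero for very negative $\mu$. It diverges as $\mu\to\infty$, because $m\ge M$. Choose $\mu$ to make the norm one, and call the profile $\Psi_0$.

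Let $\Psi_R$ be positive ground states. Using normalised smoothings of $\Psi_0$ as trial functions shows that the nonnegative function $\Delta_R=\mathcal F(\Psi_R)-\mathcal F(\Psi_0)$ tends to zero in $L^1$. Every sequence $R\to\infty$ thus has a subsequence along which $\Delta_R\to0$, and hence $\Psi_R\to\Psi_0$, almost everywhere. The confinement and the quartic term give $|\Psi_R|^2\le C(\Delta_R+\mathbf 1_{r\le C})$. Generalised dominated convergence then gives convergence in $L^2$. ∎

For $\kappa>0$, Eq. (16) gives $2\kappa\psi_1\psi_2=\Omega\gamma/(\lambda+\gamma)$. The limiting profile therefore obeys the inequality of Theorem 1(a), with equality on its interfaces. Equation (17) is the exact Thomas–Fermi condition for the loss of phase separation seen numerically in Ref. [3].

### D. Conclusion

The pair of nodeless dressed states found for identical traps and equal interactions does not persist in general. In two and three dimensions, any displacement of the traps along a principal axis removes the nodeless upper state, for all fields and interactions. Above $\Omega_*$, exactly one nodeless state remains. The ground state of a large condensate is given by Eq. (16), and its interfaces by Eq. (17).

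These results concern exact stationary states on the whole space. The nodes may lie where the density is very small, so an approximately out-of-phase state can still be useful in an experiment or on a finite numerical grid. We have not shown that $\Omega_*$ is optimal. For exactly harmonic traps in one dimension, we have excluded the nodeless upper state only for displaced traps of equal stiffness in weak fields. Whether it reappears there at special stronger fields remains open.
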